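\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
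\newcommand{\sX}{\mathcal{X}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\title[The integral Bobadilla--Koll\'ar question]{Linear fundamental groups, Mellin transformation\\ and the integral Bobadilla--Koll\'ar question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobadilla and Koll\'ar asked whether a morphism to an aspherical projective manifold $Y$ is a $\Z$-homology fiber bundle as soon as its pull-back to the universal cover of $Y$ has finite homotopy type. Liu, Maxim and Wang proved this for abelian varieties, and with rational coefficients when the cotangent bundle of $Y$ is ample. We prove it with integer coefficients whenever $\pi_1(Y)$ is linear over $\C$ or $Y$ has a K\"ahler metric of non-positive sectional curvature. The source may be any compact complex space. We also obtain a sharp version in which finiteness is assumed only up to a given degree.
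\end{abstract}

\maketitle

\section{Introduction}

A connected manifold is \emph{aspherical} if its universal cover is contractible. Among complex projective manifolds, examples include abelian varieties, compact quotients of bounded symmetric domains, abelian schemes over these, and iterated Kodaira fibrations.

Let $Y$ be an aspherical projective manifold with universal cover $\wt Y$, and let $f\colon X\to Y$ be a proper holomorphic map. Then $\wt X=X\times_Y\wt Y$ is the homotopy fiber of $f$, and it contains the actual fibers $X_y$, $y\in\wt Y$. If $f$ is a fiber bundle, then $\wt X$ is homotopy equivalent to a finite complex. Koll\'ar--Pardon \cite{KP} and Bobadilla--Koll\'ar \cite{BK} asked for a converse.

\begin{defn}[\cite{BK}]
Let $A$ be a commutative ring. The map $f$ is an \emph{$A$-homology fiber bundle} if $Y$ is covered by open sets $U$ such that $H_*(f^{-1}(y),A)\to H_*(f^{-1}(U),A)$ is bijective for all $y\in U$. Equivalently, all the sheaves $R^if_*A_X$ are local systems.
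\end{defn}

The following is known as the \emph{integral Bobadilla--Koll\'ar question}.

\begin{question}[{\cite[Question 4.2]{BK}}]\label{q}
Suppose that $X$ is a projective manifold and that $\wt X$ has the homotopy type of a finite CW complex. Is $f$ a $\Z$-homology fiber bundle?
\end{question}

Liu, Maxim and Wang \cite{LMW} showed that the answer is yes if $Y$ is an abelian variety. When $Y$ has ample cotangent bundle, they showed that $f$ is a $\Q$-homology fiber bundle. The latter proof uses the decomposition theorem, so it gives no information on torsion, even for ball quotients. On the other hand, Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW} recently showed that $f$ need not be smooth, already when $Y$ is an elliptic curve.

In this paper we answer Question \ref{q} for all $Y$ with complex linear fundamental group. We call a representation $\rho$ of $\pi_1(Y)$ \emph{large} if $\rho(\pi_1(C))$ is infinite for every non-constant map $C\to Y$ from a smooth projective curve. If $Y$ is aspherical, then $\wt Y$ contains no compact curve, so every faithful representation is large. Consider the following conditions on a projective manifold $Y$.
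\begin{enumerate}
\item[(a)] There is a large representation $\pi_1(Y)\to\GL_r(\C)$ for some $r$.
\item[(b)] There is a K\"ahler metric of non-positive sectional curvature on $Y$.
\end{enumerate}
The representation in (a) is not assumed to be semisimple, discrete or rigid.

\begin{thm}\label{main}
Let $Y$ be an aspherical projective manifold of dimension $n\geq1$ satisfying {\rm(a)} or {\rm(b)}. Let $f\colon X\to Y$ be a holomorphic map from a compact complex space.
\begin{enumerate}
\item If $H_i(\wt X,\Z)$ is finitely generated for all $i$, then $f$ is a $\Z$-homology fiber bundle. If $X$ is a manifold, it suffices to assume this for $i\leq\dim_\C X$.
\item If $H_i(\wt X,\Z)$ is finitely generated for $i\leq k$, then for every $y\in\wt Y$,
\[
H_i(\wt X,X_y;\Z)=0\qquad\text{for } i\leq k-n+1 .
\]
\end{enumerate}
\end{thm}

Both bounds are sharp for every $Y$ (Example \ref{sharp}). The class of bases to which the proof applies is also closed under smooth fibrations (Remark \ref{towers}). In particular, we get the following.

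\begin{cor}
The integral Bobadilla--Koll\'ar question has a positive answer if $\pi_1(Y)$ embeds in some $\GL_r(\C)$, e.g., if $Y$ is a compact ball quotient or any other smooth compact quotient of a bounded symmetric domain by a torsion-free lattice. It also has a positive answer if $Y$ is an iterated Kodaira fibration.
\end{cor}

As in \cite{LMW}, the problem is reduced to a property of the Mellin transformation $\sF\mapsto R\Gamma_c(\wt Y,\sF)$. The property that we prove does not require asphericity.

\begin{thm}\label{mellin}
Let $Y$ be a projective manifold satisfying {\rm(a)} or {\rm(b)}, let $\K$ be any field, and let $\sF\in D^b_c(Y,\K)$. If $H^i_c(\wt Y,\sF)=0$ for all $i>0$, then $\sF\in\pD^{\leq0}(Y,\K)$. In particular, the Mellin transformation of a nonzero constructible complex is nonzero.
\end{thm}

For abelian varieties, the last assertion is the key step of \cite{LMW}, and much more is known when $\K=\C$, see \cite{Sc}. Our results should also be compared with the inequality $\chi(Y,\mathcal P)\geq0$ for perverse sheaves $\mathcal P$, proved under (b) by Arapura--Wang \cite{AW} and under (a) by Deng--Wang \cite{DW}. Euler characteristics do not suffice here, since they may vanish and since different perverse degrees may cancel.

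Our proof uses neither the decomposition theorem nor generic vanishing. After some formal preparation in Section \ref{sec2}, we work on the covering $W=(\wt Y\times\wt Y)/\pi_1(Y)$ of $Y\times Y$, or on its analogue for a quotient of $Y$. The top perverse cohomology of $\sF$ gives a tautological nonzero class on the diagonal. In Section \ref{sec3} we extend this class to $W$ by Morse theory in the style of Andreotti--Frankel \cite{AF}, and this forces the Mellin transformation to be nonzero. The Morse function is built from $\dist(h(x),h(y))^2$, where $h$ is a pluriharmonic map to a space of non-positive curvature.

Under (b), one takes $h$ to be the identity. Under (a), the necessary maps are constructed in Section \ref{sec4}. There we use Eyssidieux's Shafarevich morphism \cite{Ey}, harmonic maps to symmetric spaces and buildings, and an integrality argument based on the work of Esnault--Groechenig \cite{EG} and de Jong--Esnault \cite{dJE}. The theorems are deduced in Section \ref{sec5}. We do not settle Question \ref{q} for an arbitrary aspherical base; see Conjecture \ref{conj}.

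\medskip

As a convention, projective manifolds are connected, while varieties may be reducible. Dimensions of varieties are complex dimensions. Pull-backs of sheaves are often omitted from the notation.

\section{Mellin transformation and tight coverings}\label{sec2}

In this section we formulate a relative version of Theorem \ref{mellin}, which can be checked one fibration at a time.

In Sections \ref{sec2} and \ref{sec3}, local systems of $\K$-vector spaces may have infinite rank. A sheaf is \emph{weakly constructible} if it is locally constant on the strata of an algebraic stratification. For a bounded weakly constructible complex $\sG$, we write $\sG\in\pD^{\leq0}$ if $\dim\supp\sH^i(\sG)\leq-i$ for all $i$. Objects of $D^b_c$ have finite-dimensional stalks, as usual.

A \emph{regular covering} is a principal bundle under a discrete group, not necessarily connected. If $p\colon\wh T\to T$ is a regular covering of a projective variety, we put $\sL=p_!\K_{\wh T}$. By the projection formula,
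\[
R\Gamma(T,\sF\otimes\sL)=R\Gamma_c(\wh T,\sF).
\]
For the universal covering, this is the Mellin transformation of \cite{LMW}.

\begin{lemma}\label{twist}
Let $\sF\in D^b_c(T,\K)$, and suppose that $H^i_c(\wh T,\sF)=0$ for $i>0$. Then $H^i(T,\sF\otimes L)=0$ for $i>0$ and every local system $L$ which is constant on the components of $\wh T$.
\end{lemma}

\begin{proof}
Such an $L$ is a quotient of a direct sum of copies of $\sL$, and the kernel is a local system of the same kind. Cohomology on $T$ commutes with direct sums and vanishes in large degrees. The claim follows by descending induction on $i$.
\end{proof}

For a morphism $g\colon T\to S$ of projective varieties, the complex $Rg_*(\sF\otimes\sL)$ is weakly constructible. Its stalk at $z$ is $R\Gamma_c(\wh T_z,\sF)$, where $\wh T_z\subset\wh T$ is the preimage of $z$.

\begin{defn}\label{tight}
A regular covering $\wh S\to S$ of a projective variety is \emph{tight} if the following holds for every field $\K$. Let $g\colon T\to S$ be a morphism of projective varieties, and let $\wh T\to T$ be a regular covering such that $g$ lifts to a map $\wh T\to\wh S$. If $\sF\in D^b_c(T,\K)$ satisfies $H^i_c(\wh T,\sF)=0$ for $i>0$, then $Rg_*(\sF\otimes\sL)\in\pD^{\leq0}$.
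\end{defn}

Taking $g$ to be the identity, we see that Theorem \ref{mellin} holds whenever $\wt Y\to Y$ is tight. Coverings of finite sets are clearly tight.

\begin{lemma}\label{formal}
Let $\wh Y\to Y$ be a regular covering of a projective variety.
\begin{enumerate}
\item Let $s\colon Y\to S$ be a morphism which lifts to a map from $\wh Y$ to a tight covering $\wh S$ of $S$. Suppose that the restriction of $\wh Y$ to every fiber of $s$ is tight, e.g., that $s$ is finite. Then $\wh Y$ is tight.
\item Let $Y'\to Y$ be a bijective projective morphism, or a finite covering dominated by $\wh Y$. If the pull-back of $\wh Y$ to $Y'$ is tight, then so is $\wh Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon T\to Y$, $\wh T$ and $\sF$ be as in Definition \ref{tight}.

(1) Let $V\subset Y$ be a connected stratum on which $R^ig_*(\sF\otimes\sL)$ is nonzero. Put $d=\dim s(V)$, and let $z\in s(V)$ be general. Since $\wh S$ is tight, $H^j_c(\wh T_z,\sF)=0$ for $j>-d$. Now apply tightness over $s^{-1}(z)$ to the restriction of $\sF[-d]$. This gives $\dim(V\cap s^{-1}(z))\leq-i-d$, and hence $\dim V\leq-i$.

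(2) The space $\wh T\times_YY'$ is a disjoint union of copies of $\wh T$. So the hypothesis on $\sF$ is preserved by base change to $Y'$, and the conclusion can be checked there.
\end{proof}

\section{Morse theory relative to the diagonal}\label{sec3}

In this section we give a criterion for tightness in terms of pluriharmonic maps. A \emph{Hadamard manifold} is a complete simply connected Riemannian manifold of non-positive sectional curvature.

\begin{defn}
Let $T_1,T_2$ be complex vector spaces. A real quadratic form on $T_1\oplus T_2$ is \emph{admissible} if it equals
\[
B(v_1,v_2)+\re q_1(v_1)+\re q_2(v_2),
\]
where $B$ is positive semidefinite and $q_1,q_2$ are complex quadratic forms. A locally Lipschitz function on a covering of a product of two complex manifolds is \emph{admissible} if, in all product holomorphic charts, its mollifications have admissible Hessians.
\end{defn}

Admissible forms make up a convex cone, which is closed because the forms $\re q_\nu$ are traceless. Under a product of holomorphic maps, the Hessian of a smooth function transforms as a tensor up to a term $\re q_1+\re q_2$. So its admissibility does not depend on the chart, and is preserved by such pull-backs. An admissible function is plurisubharmonic in each of the two variables.

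Following \cite{GS}, by a pluriharmonic map to a Euclidean building we mean a locally Lipschitz map which, outside a closed set of Hausdorff codimension at least two, is locally a pluriharmonic map to an apartment.

\begin{lemma}\label{distance}
Let $h$ be a pluriharmonic map from a complex manifold to a Hadamard manifold or a Euclidean building $N$. Then $\psi(x,y)=\frac12\dist(h(x),h(y))^2$ is admissible. If $N$ is a manifold, then even
\[
\Hess\psi(v_1,v_2)-|\Pi\,dh(v_1)-dh(v_2)|^2
\]
is admissible, where $\Pi$ is parallel transport along the geodesic from $h(x)$ to $h(y)$.
\end{lemma}

\begin{proof}
Let $N$ be a manifold. By the second variation formula, the covariant Hessian of $\frac12\dist^2$ on $(w_1,w_2)$ is at least $\int_0^1|J'|^2\geq|\Pi w_1-w_2|^2$, where $J$ is the Jacobi field with end values $w_1,w_2$. The remaining terms in the chain rule have the form $\re q_1+\re q_2$, since $h$ is pluriharmonic.

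If $N$ is a building, then $\dist^2$ is convex on any product of two apartments. Approximating it by smooth convex functions, we see that $\psi$ is admissible outside a closed set of Hausdorff codimension at least two. Locally there are cut-off functions $0\leq\chi_j\leq1$ which vanish near this set, tend to $1$ almost everywhere, and satisfy $\int|d\chi_j|\to0$. As $d\psi$ is bounded, $\langle\Hess\psi,\chi_j\phi\rangle\to\langle\Hess\psi,\phi\rangle$ for every test function $\phi\geq0$. So $\psi$ is admissible everywhere.
\end{proof}

\begin{lemma}\label{smoothing}
\begin{enumerate}
\item The supremum of a locally uniformly bounded and locally uniformly Lipschitz family of admissible functions is admissible.
\item Let $\psi$ be admissible, $K$ a compact set and $\kappa$ a Riemannian metric. For every $\eta>0$, there is a smooth function $\psi_\eta$ near $K$ such that $|\psi_\eta-\psi|<\eta$ and $\Hess\psi_\eta+\eta\kappa$ is admissible. Moreover, $|d\psi_\eta|$ is bounded independently of $\eta$.
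\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian of a regularized maximum of smooth functions is a convex combination of their Hessians plus a semidefinite form. Its gradient is a convex combination of their gradients. This gives (1) by approximation.

For (2) we use Richberg's gluing. Choose finitely many product charts, and functions $0\leq\chi_\alpha\leq1$ compactly supported in them, such that the interiors of the sets $\{\chi_\alpha=1\}$ cover $K$. In each chart, add $t\chi_\alpha$ to a mollification of $\psi$ which is within $t/10$ of $\psi$. Take the regularized maximum of these functions, with width $t/10$. Near the boundary of a chart the corresponding function does not contribute, so the result is smooth. It has the required properties for small $t$.
\end{proof}

The next lemma will bound Morse indices. The point is that $\epsilon_0$ does not depend on $q_1,q_2$.

\begin{lemma}\label{linear}
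Given $n_1,n_2$, there is an $\epsilon_0>0$ with the following property. For $\nu=1,2$, let $q_\nu$ be a complex quadratic form on $\C^{n_\nu}$, and let $a_\nu$ be an $\R$-linear map from $\C^{n_\nu}$ to a Euclidean space $\mathbb E$ with $|a_\nu(iv)|=|a_\nu(v)|$. Then
\[
|a_1v_1-a_2v_2|^2-\epsilon_0\big(|a_1v_1|^2+|a_2v_2|^2\big)+\re q_1(v_1)+\re q_2(v_2)
\]
is non-negative on a real subspace of real dimension $n_1+n_2$.
\end{lemma}

\begin{proof}
It suffices to treat injective $a_\nu$. Indeed, we can replace $a_1,a_2$ by the maps $(a_1,t\cdot\mathrm{id},0)$ and $(a_2,0,t\cdot\mathrm{id})$ to $\mathbb E\oplus\C^{n_1}\oplus\C^{n_2}$, let $t\to0$, and use compactness of the Grassmannian. After complex linear coordinate changes, we may then assume that the $a_\nu$ are isometric embeddings into $\R^{2n_1+2n_2}$ and that $q_\nu=\sum_j\lambda_{\nu j}z_j^2$ with $\lambda_{\nu j}\geq0$.

Suppose there is a sequence of counterexamples with $\epsilon_0\to0$. We may assume that the $a_\nu$ converge, and that each $\lambda_{\nu j}$ converges in $[0,\infty]$. Let $T_\nu^+$ be the real span of the basis vectors for which this limit is positive. Let $T_\nu^0$ be the complex span of the others, of complex dimension $d_\nu$. Say $d_1\leq d_2$. Choose any real subspace $E_1\subset T_1^0$ of dimension $d_1$. We can then choose a real subspace $E_2\subset T_2^0$ of dimension $d_2$ such that $a_1E_1\cap a_2E_2=0$ for the limiting maps.

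On $(T_1^+\oplus E_1)\oplus(T_2^+\oplus E_2)$, our forms are bounded below by
\[
|a_1v_1-a_2v_2|^2+\lambda\big(|v_1^+|^2+|v_2^+|^2\big)-o(1)|v|^2,
\]
where $\lambda>0$ is fixed and the $a_\nu$ are the limiting maps. The sum of the first two terms is positive definite on this subspace. This is a contradiction.
\end{proof}

For the rest of this section, $s\colon Y\to S$ is a surjective morphism from a projective manifold to a projective variety, $\wh S\to S$ is a regular covering with group $G$, and $\wh Y=Y\times_S\wh S$. We put
\[
W=(\wh S\times\wh S)/G,\qquad W_Y=(\wh Y\times\wh Y)/G .
\]
These are coverings of $S\times S$ and $Y\times Y$. Let $\Delta\cong S$ be the image in $W$ of the diagonal of $\wh S\times\wh S$. We make two assumptions.
\begin{enumerate}
\item[(H1)] There is a Hadamard manifold $N$ with an isometric $G$-action, and an equivariant pluriharmonic map $h\colon\wh Y\to N$ which is constant on the fibers of $\wh Y\to\wh S$ and satisfies $|dh(iv)|=|dh(v)|$. For every irreducible subvariety $V\subset Y$ with $\dim s(V)=\dim V$, the restriction of $h$ to the preimage of a dense Zariski open subset of $V$ is an immersion.
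\item[(H2)] There is a proper admissible function $\psi'\colon W_Y\to[0,\infty)$ which vanishes on the preimage of $\Delta$.
\end{enumerate}

\begin{prop}\label{vanishing}
Assume {\rm(H1)} and {\rm(H2)}. Let $\sE_1,\sE_2$ be weakly constructible sheaves on $S$ whose supports have dimensions at most $n_1,n_2$. Then
\[
H^i(W,\Delta;\sE_1\boxtimes\sE_2)=0\qquad\text{for } i>m:=n_1+n_2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to smooth varieties.} We use induction on $m$. So we may assume that $\sE_\nu$ is the extension by zero of a local system on a smooth irreducible locally closed subset $U_\nu\subset S$ of dimension $n_\nu$, and we are free to shrink $U_\nu$. Let $Z_\nu$ be a resolution of a subvariety of $Y$ which maps generically finitely onto the closure of $U_\nu$.

The Hermitian form $|dh|^2$ defines a semipositive $(1,1)$-form on $Z_\nu$. It is closed, because $dh$ and $dh\circ i$ are covariantly closed. By (H1) it has positive volume. Hence its class is big, and after modifying $Z_\nu$ it is the sum of the class of a K\"ahler metric $\kappa_\nu$ and of an effective $\R$-divisor $D_\nu$, see \cite[Theorems 2.12 and 3.4]{DP}. The K\"ahler cone is open, so we can enlarge the support of $D_\nu$ and blow up further. After shrinking $U_\nu$, we may thus assume the following: $D_\nu$ has simple normal crossing support, its complement is the preimage of $U_\nu$ and is a finite unramified covering of $U_\nu$, and $h$ is an immersion over this complement.

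By the $\partial\bar\partial$-lemma, there is a function $\varphi_\nu\leq0$ on $Z_\nu\setminus D_\nu$, with logarithmic poles along all components of $D_\nu$, such that in holomorphic charts
\begin{equation}\label{hessphi}
\Hess\varphi_\nu=\kappa_\nu-|dh|^2+\re q_\nu
\end{equation}
for some complex quadratic forms $q_\nu$. Put $\varphi=\varphi_1+\varphi_2$, and give $Z_1\times Z_2$ the metric $\kappa=\kappa_1+\kappa_2$. Since the poles have normal crossings,
\begin{equation}\label{gradphi}
|d\varphi|/|\varphi|\longrightarrow\infty\qquad\text{as }\varphi\to-\infty .
\end{equation}

Let $W'$ be the pull-back of $W$ to $Z_1\times Z_2$. Let $\Delta'\subset W'$ be the preimage of $\Delta$, and let $j\colon W^\circ\hookrightarrow W'$ be the preimage of $U_1\times U_2$. It suffices to show that
\begin{equation}\label{goal}
H^i(W',\Delta';j_!L)=0\qquad\text{for } i>m
\end{equation}
and every local system $L$ on $W^\circ$. Indeed, $W^\circ$ is a finite covering of the part of $W$ over $U_1\times U_2$. Every local system on that part is a quotient of the direct image of its pull-back, and the kernel is again a local system. So the proposition follows from \eqref{goal} by descending induction on $i$.

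\emph{Step 2: Morse theory.} Put $\psi=\frac12\dist(h(x),h(y))^2+\psi'$. This is a proper function on $W'$. We claim that for $0\leq c<c'$,
\begin{equation}\label{slab}
H^i_c\big(W^\circ\cap\{c<\psi\leq c'\},L\big)=0\qquad\text{for }i>m .
\end{equation}
By continuity of cohomology, this group is the direct limit, as $\delta\to0$ and $M\to\infty$, of the groups
\begin{equation}\label{approx}
H^i_c\big(\{\varphi>-M,\ c+\delta<\psi\leq c'+\delta\},L\big).
\end{equation}
Fix $0<\delta<c'-c$. We show that \eqref{approx} maps to zero when $M$ is large.

Let $\psi'_\eta$ be the smoothing of Lemma \ref{smoothing}(2), constructed on $W_Y$ near the image of $\{\psi\leq c'+2\delta\}$ and pulled back to $W'$. Put $\epsilon=\delta/(10M)$, and consider
\[
u=\tfrac12\dist(h(x),h(y))^2+\psi'_\eta+\epsilon\varphi\qquad\text{on }\ \Omega=\{\varphi\geq-M,\ \psi<c'+2\delta\}.
\]
For small $\eta$ we have $|u-\psi|<\delta/5$. The gradients of the first two terms of $u$ are bounded independently of $\eta$ and $M$. So by \eqref{gradphi}, for large $M$ we have $\epsilon\leq\epsilon_0$ and
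\begin{equation}\label{exit}
\langle du,d\varphi\rangle>0\qquad\text{on }\Omega\cap\{\varphi=-M\}.
\end{equation}
Fix such an $M$, and take $\eta$ much smaller than $\epsilon$. By Lemma \ref{distance} and \eqref{hessphi}, at every point
\[
\Hess u\geq|a_1v_1-a_2v_2|^2-\epsilon\big(|a_1v_1|^2+|a_2v_2|^2\big)+\re q_1(v_1)+\re q_2(v_2)+\tfrac{\epsilon}{2}\kappa(v),
\]
where $a_1=\Pi\,dh$, $a_2=dh$, and the $q_\nu$ are complex quadratic forms. By Lemma \ref{linear}, $\Hess u\geq\frac\epsilon2\kappa$ on a real subspace of dimension $m$. The real dimension of $\Omega$ is $2m$. Hence, after a $C^2$-small perturbation, $u$ is a Morse function whose critical points have index at most $m$, and which still satisfies \eqref{exit} and $|u-\psi|<\delta/4$.

Choose regular values $a\in(c+\frac\delta4,c+\frac{3\delta}4)$ and $b\in(c'+\frac\delta4,c'+\frac{3\delta}4)$. In $\Omega$ we have
\[
\{\psi\leq c\}\subset\{u\leq a\}\subset\{\psi\leq c+\delta\},\qquad
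\{\psi\leq c'\}\subset\{u\leq b\}\subset\{\psi\leq c'+\delta\}.
\]
So the map from \eqref{approx} to the limit factors through $H^i_c(\{\varphi>-M,\ a<u\leq b\},L)$. The set $\{u\leq b\}$ is compact, and by \eqref{exit} the downward gradient flow leaves it transversally along $\{\varphi=-M\}$. Up to homotopy, it is therefore obtained from the union of this part of its boundary and $\{u\leq a\}$ by attaching cells of dimension at most $m$. So the last group vanishes for $i>m$, which proves \eqref{slab}.

\emph{Step 3: conclusion.} Let $R=\{\psi=0\}$, a compact set containing $\Delta'$. By \eqref{slab}, the groups $H^i(\{\psi\leq c\},R;j_!L)$ vanish for $i>m$, and for $i=m$ they form an inverse system with surjective transition maps. The Milnor exact sequence gives $H^i(W',R;j_!L)=0$ for $i>m$.

On $R$ we have $h(x)=h(y)$, and on $W^\circ$ the map $h$ is an immersion in each variable. So both projections $R\cap W^\circ\to Z_\nu$ are locally injective. Hence $R\cap W^\circ$ has topological dimension at most $2\min(n_1,n_2)\leq m$, and
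\[
H^i(R,\Delta';j_!L)=H^i_c\big((R\setminus\Delta')\cap W^\circ,L\big)=0\qquad\text{for }i>m .
\]
The exact sequence of the triple $(W',R,\Delta')$ now gives \eqref{goal}.
\end{proof}

\begin{thm}\label{criterion}
If {\rm(H1)} and {\rm(H2)} hold, then $\wh S\to S$ is tight.
\end{thm}

\begin{proof}
Let $g\colon T\to S$, $\wh T$ and $\sF$ be as in Definition \ref{tight}, and put $\sG=Rg_*(\sF\otimes\sL)$. Suppose that
\[
b=\max_i\big(i+\dim\supp\sH^i(\sG)\big)
\]
is positive. Choose a connected stratum $U$, of dimension $d$, on which $L=\sH^{b-d}(\sG)|_U$ is nonzero. The higher cohomology sheaves of $\sG$ vanish on $U$. Let $\sE$ be the extension by zero of the dual local system $L^\vee$. Then
\[
H^{b+d}(\Delta,\sE\boxtimes\sG)=H^{2d}_c(U,L^\vee\otimes L),
\]
which surjects onto $H^{2d}_c(U,\K)=\K$. Proposition \ref{vanishing}, applied to $\sE$ and the sheaves $\sH^i(\sG)$, gives $H^{b+d+1}(W,\Delta;\sE\boxtimes\sG)=0$. Therefore
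\begin{equation}\label{nonzero}
H^{b+d}(W,\sE\boxtimes\sG)\neq0 .
\end{equation}

We now compute this group in another way. Form $W\times_ST$ using the second projection of $W$. Then $\pi\colon W\times_ST\to T$ is a fiber bundle with fiber $\wh S$, which becomes a product over $\wh T$. Put $\mathcal Q=R\pi_*(\sE\boxtimes\sL)$. The sheaf $\sH^j(\mathcal Q)$ is a local system which is constant on the components of $\wh T$, and its stalk at $t$ is $H^j(\wh S,\sE\otimes\sL_t)$. This stalk vanishes for $j>d$, by Proposition \ref{vanishing} with $\sE_2$ a skyscraper sheaf.

The natural map $\sF\otimes\mathcal Q\to R\pi_*(\sE\boxtimes(\sF\otimes\sL))$ is an isomorphism. Indeed, this is clear for the constant sheaf on a closed simplex of a triangulation of $T$. As $\sF$ has finite-dimensional stalks, it is built from finitely many such sheaves by shifts and cones. Using proper base change and the projection formula for $g$, we get
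\[
H^{b+d}(W,\sE\boxtimes\sG)=H^{b+d}(T,\sF\otimes\mathcal Q).
\]
By Lemma \ref{twist}, $H^{b+d-j}(T,\sF\otimes\sH^j(\mathcal Q))=0$ for all $j\leq d$. This contradicts \eqref{nonzero}.
\end{proof}

\begin{cor}\label{npc}
If a projective manifold $Y$ satisfies {\rm(b)}, e.g., if it is an abelian variety, then $\wt Y\to Y$ is tight.
\end{cor}

\begin{proof}
Take $S=Y$, $N=\wt Y$, $h=\mathrm{id}$ and $\psi'=\dist^2$. The map $h$ is pluriharmonic because the metric is K\"ahler.
\end{proof}

\section{Linear representations and pluriharmonic maps}\label{sec4}

In this section we prove that (a) implies tightness. Fix a projective manifold $Y$ and an integer $r$. Let $\sR$ be the set of semisimple representations $\pi_1(Y)\to\GL_r(\C)$.

We recall some facts from nonabelian Hodge theory \cite{Co,Si1,Si2}. On a projective manifold, semisimple complex local systems are equivalent to polystable Higgs bundles $(E,\theta)$ with vanishing Chern classes. The equivalence is compatible with pull-backs and tensor operations. The flat connection is $D=D'+D''$, where $D'=\partial+\theta^*$ and $D''=\bar\partial+\theta$, and the $D'D''$-lemma holds. The harmonic metric of $\rho$ is an equivariant pluriharmonic map $h_\rho$ to $\GL_r(\C)/U(r)$, whose differential is a constant multiple of $\theta+\theta^*$. Rescaling $\theta$ defines an action $\rho\mapsto t\cdot\rho$ of $\C^*$, which preserves the harmonic metric if $|t|=1$. Finally, the local systems of a given rank with nilpotent Higgs field form a compact subset of the character variety.

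Let $H=\bigcap_{\rho\in\sR}\ker\rho$ and $\wh Y=\wt Y/H$. An element $\gamma$ lies in the kernel of a semisimple $\rho$ if and only if $\tr\rho(\gamma\gamma')=\tr\rho(\gamma')$ for all $\gamma'$. So $H=\ker\rho_0$, where $\rho_0$ is the sum of the semisimplifications of one very general point of each irreducible component of $\Hom(\pi_1(Y),\GL_r(\C))$. By Selberg's lemma, $\pi_1(Y)/H$ has a torsion-free subgroup $G$ of finite index.

Eyssidieux \cite{Ey} proved that $\wh Y$ is holomorphically convex, and that the quotient of its Remmert reduction $\wh S$ by the properly discontinuous action of $\pi_1(Y)/H$ is projective (see also \cite{EKPR}). The group $G$ acts freely on $\wh S$. We obtain a morphism of projective varieties with connected fibers,
\[
s\colon Y'=\wh Y/G\longrightarrow S=\wh S/G,\qquad\text{with }\wh Y=Y'\times_S\wh S .
\]
We will verify (H2) and (H1) for $s$, and then treat its fibers. The use of many absolute values in the next proof is in the spirit of \cite{GHW}.

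\begin{prop}\label{H2}
The morphism $s$ satisfies {\rm(H2)}.
\end{prop}

\begin{proof}
The image of $\rho_0$ lies in $\GL_{r_0}(A)$ for some $r_0$ and some finitely generated ring $A\subset\C$. By Noether normalization, we may assume that $A$ is finite over a polynomial ring $B=\Z[1/e][t_1,\dots,t_d]$. Let $\Sigma$ consist of the homomorphisms $\sigma\colon A\to\C$ with all $|\sigma(t_j)|\leq2$, and of the homomorphisms $\sigma\colon A\to\overline\Q_p$, for $p\mid e$, with all $|\sigma(t_j)|\leq1$. Every element of $A$ is bounded on $\Sigma$.

For each $c$, only finitely many $a\in A$ satisfy $\sup_\Sigma|\sigma(a)|\leq c$. To see this, note that the minimal polynomial of $a$ has coefficients in $B$ and bounded degree. By lying-over, the roots of its specializations at points of the above polydiscs are of the form $\sigma(a)$. So its coefficients are polynomials in the $t_j$ which are bounded on these polydiscs in terms of $c$. The $p$-adic bounds limit their denominators, and the Cauchy estimates then leave finitely many possibilities.

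Let $\rho$ run through the absolutely irreducible subquotients of the representations $\sigma\circ\rho_0$, $\sigma\in\Sigma$. Each is defined over $\C$ or over a finite extension of $\Q_p$. Let $N_\rho$ be the space of Hermitian, respectively ultrametric, norms on the underlying vector space. The distance between two norms is the Euclidean length of the vector of logarithms of their ratios on a common orthogonal basis. Thus $N_\rho$ is a symmetric space or a Euclidean building. Since $\rho$ is irreducible, there is an energy minimizing equivariant map $h_\rho\colon\wh Y\to N_\rho$, and it is pluriharmonic \cite{Co,GS}.

These maps are uniformly Lipschitz. Indeed, the norm induced by the standard one is moved a uniformly bounded distance by each generator of $\pi_1(Y)$. Geodesic interpolation over a fixed triangulation of $Y$ therefore gives equivariant maps of uniformly bounded energy. By \cite[Theorem 2.4.6]{KS}, the Lipschitz constant of a minimizer is bounded in terms of its energy, independently of the non-positively curved target.

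By Lemmas \ref{distance} and \ref{smoothing}, the function
\[
\psi'(x,y)=\sup_\rho\dist(h_\rho(x),h_\rho(y))^2
\]
is admissible. It vanishes when $x=y$ and is plurisubharmonic in $y$. Hence it vanishes whenever $x$ and $y$ lie in the same fiber of $\wh Y\to\wh S$, as these fibers are compact and connected.

For properness, it suffices to fix $x$ and $c$, and to show that $\psi'(x,\gamma x)\leq c$ for only finitely many $\gamma\in G$. Choose finitely many $\gamma_j$ whose images span the algebra generated by the image of $\rho_0$. For such $\gamma$, the elements $\gamma\gamma_j$ move each $h_\rho(x)$ a uniformly bounded distance. So their eigenvalues are uniformly bounded, and $\tr\rho_0(\gamma\gamma_j)$ is uniformly bounded on $\Sigma$. These traces therefore take finitely many values. They determine $\gamma$, since the trace form of a semisimple matrix algebra is nondegenerate.
\end{proof}

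Buildings are not allowed in (H1), so we have to show that complex representations already detect all directions in $S$. This requires an arithmetic lemma. Its proof combines the counting argument of \cite{EG} with the construction of arithmetic local systems in \cite{dJE}.

\begin{lemma}\label{integral}
Let $Z\to Y$ be a morphism of projective manifolds. Suppose that the representations in $\sR$ restrict to only finitely many characters of $\pi_1(Z)$. Then the values of these characters are algebraic integers.
\end{lemma}

\begin{proof}
Fix $r'\leq r$, and let $\Theta$ be the set of characters of $\pi_1(Z)$ obtained from irreducible representations of $\pi_1(Y)$ of rank $r'$. It suffices to treat $\Theta$. This set is finite and stable under $\mathrm{Aut}(\C)$, so its values lie in a number field.

By finiteness, the restricted character is constant in connected families. Twisting by a rank one local system in the identity component, we see that each $\tau\in\Theta$ comes from an irreducible $\rho_\tau$ whose determinant has finite order. We may take $\rho_\tau$ to be a smooth $\overline\Q$-point of the reduced moduli scheme of irreducible representations with that determinant. Choose a large prime $\ell$, and identify $\C$ with $\overline\Q_\ell$. Then each $\rho_\tau$ is $\ell$-integral, and its reduction is absolutely irreducible and lies in the locus where the reduced moduli scheme is smooth over $\Z$. Moreover, the elements of $\Theta$ have distinct reductions.

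Fix a prime $p$ and an identification of $\C$ with $\overline\Q_p$. Specialize $Z\to Y$ to a morphism $Z_0\to Y_0$ of smooth projective varieties over a finite field of large characteristic. It is shown in \cite[\S2.2]{dJE}, using de Jong's conjecture \cite{Ga}, that a residual representation as above has an $\ell$-adic lift which is arithmetic. That is, after extending the finite field, the lift comes by specialization from a geometrically irreducible lisse $\overline\Q_\ell$-sheaf $\mathcal V_\tau$ on $Y_0$ with determinant of finite order. The restricted character of this lift lies in $\Theta$ and is congruent to $\tau$. So it equals $\tau$.

By \cite{La,Dr}, $\mathcal V_\tau$ is pure of weight zero and has a $\overline\Q_p$-companion $\mathcal V'_\tau$, that is, a lisse sheaf with the same characteristic polynomials of Frobenius. The pull-backs of these two sheaves to $Z_0$ are again companions. By \cite{De}, lisse sheaves which are pure of weight zero on a smooth projective variety are geometrically semisimple, and the dimension of the space of geometric homomorphisms between two of them is determined by the $L$-function of their $\sH om$ sheaf. It follows that the $\mathcal V'_\tau$ are geometrically irreducible, and that their pull-backs to $Z_0$ are geometrically pairwise non-isomorphic.

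We obtain $|\Theta|$ representations $\pi_1(Y)\to\GL_{r'}(\overline\Z_p)$, irreducible over $\overline\Q_p$, with distinct characters on $\pi_1(Z)$. These characters must exhaust $\Theta$. So all values of $\Theta$ lie in $\overline\Z_p$. Since $p$ and the identification were arbitrary, they are algebraic integers.
\end{proof}

The use of spectral coverings and of a minimal degenerate subvariety in the next proof is modeled on \cite{Zu,Ey}.

\begin{prop}\label{H1}
The morphism $s$ satisfies {\rm(H1)}.
\end{prop}

\begin{proof}
Let $\sK\subset TY'$ be the set of tangent vectors killed by the Higgs fields of all $\rho\in\sR$. It is Zariski closed, so it is defined by the Higgs fields $\theta_j$ of finitely many $\rho_j$. Let $h$ be the product of the maps $h_{\rho_j}$ and $h_{i\cdot\rho_j}$. Then $|dh(v)|^2$ is a constant multiple of $\sum_j|\theta_j(v)|^2$. So it is Hermitian, with kernel $\sK$. As in Proposition \ref{H2}, $h$ is constant on the fibers of $\wh Y\to\wh S$.

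Call an irreducible subvariety $V\subset Y'$ \emph{bad} if $\dim s(V)=\dim V$ and $T_xV\cap\sK\neq0$ for general $x\in V$. We must show that there are none. Suppose that $V$ is bad, of minimal dimension $d\geq1$. Let $Z\to V$ be any generically finite surjection from a projective manifold, and let $\sN\subset T_Z$ be the common kernel of the pulled back Higgs fields. This is a saturated subsheaf of positive rank, hence a subbundle outside codimension two. By minimality of $d$:
\begin{enumerate}
\item[($*$)] Let $Z_1\subsetneq Z$ be an irreducible subvariety whose general tangent space contains a nonzero value of a local section of $\sN$. Then $Z_1\to S$ is not generically finite onto its image.
\end{enumerate}

\emph{Step 1. After replacing $Z$ by a finite unramified covering, the Higgs field of each irreducible summand of each $\rho|_Z$, $\rho\in\sR$, has a single eigenvalue.}

If $d=1$, then all Higgs fields vanish on $Z$. So let $d\geq2$, and fix $\rho$. There is a projective manifold $Z'$, generically finite over $Z$ of degree at most $r!$, on which the eigenvalues of $\theta$ are rational one-forms $\omega_1,\dots,\omega_r$. They are locally bounded, hence holomorphic and closed. Let $\omega=\omega_a-\omega_b$ be a nonzero difference. A local section $v$ of $\sN$ on $Z'$ satisfies $\omega(v)=0$, so the flow of $v$ preserves $\omega$. Thus $v$ is tangent to every divisor on which $\omega$ vanishes as a section of $\Omega^1_{Z'}$. By ($*$) for $Z'$, the zero set of $\omega$ has image of dimension at most $d-2$ in $S$.

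Let $C\subset Z'$ be cut out by $d-1$ general hyperplane sections of $S$. It is a smooth connected curve which avoids all these zero sets, and $\pi_1(C)\to\pi_1(Z')$ is onto by the Lefschetz theorem. Along $C$, the Higgs bundle is the direct sum of the generalized eigenbundles of the distinct $\omega_a$. This decomposes $\rho|_C$, and hence $\rho|_{Z'}$. The Higgs field of each resulting summand on $Z'$ has a single eigenvalue, as one sees at a point of $C$.

The image of $\pi_1(Z')$ has index at most $r!$ in $\pi_1(Z)$. So the finite covering given by the intersection of all subgroups of index at most $r!$ works for all $\rho$ at once.

\emph{Step 2. The Higgs fields of all $\rho|_Z$ are nilpotent.}

Let $\sX\subset\Hom(\pi_1(Z),\C^*)$ be the set of determinants of direct summands of the $\rho|_Z$, $\rho\in\sR$. It is stable under the $\C^*$-action. It is also the set of determinants of subrepresentations of $\rho|_Z$ for arbitrary $\rho$ of rank $r$, so it is constructible. For $\chi\in\sX$, the class $\log|\chi|\in H^1(Z,\R)$ is a fixed multiple of the real part of the Higgs field of $\chi$, and this one-form vanishes on $\sN$. Let $P$ be the real span of these classes. By $\C^*$-stability, $P$ is a real Hodge substructure.

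We check that $P$ is rational. Partition $\sX$ into finitely many irreducible locally closed sets. The ratios of two elements of the same piece generate a subtorus $\mathbb T$, and $\log|\mathbb T|$ is a rational subspace of $P$. Given $\chi\in\sX$, there are $t>t'>0$ such that $t\cdot\chi$ and $t'\cdot\chi$ lie in the same piece. Then $(t-t')\log|\chi|\in\log|\mathbb T|$. Hence $P=\log|\mathbb T|$.

If $P\neq0$, it defines a non-constant morphism from $Z$ to an abelian variety, whose differential kills $\sN$. A component of a general fiber then violates ($*$). So $P=0$. The Higgs field of each irreducible summand is thus traceless, and by Step 1 it is nilpotent.

\emph{Step 3. The contradiction.}

By Step 2, for each $\gamma\in\pi_1(Z)$ the function $\rho\mapsto\tr\rho(\gamma)$ is bounded on the affine variety $\Hom(\pi_1(Y),\GL_r(\C))$. So it is locally constant, and the $\rho|_Z$, $\rho\in\sR$, fall into finitely many isomorphism classes. Let $\tau$ be their direct sum. Its character is invariant under $\mathrm{Aut}(\C)$, so it is $\Z$-valued by Lemma \ref{integral}. By nondegeneracy of the trace form, $\Gamma=\tau(\pi_1(Z))$ is discrete. Passing to a finite covering of $Z$, we may assume that $\Gamma$ is torsion-free.

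The harmonic metrics of the summands give a smooth map $\phi\colon Z\to\Gamma\backslash N'$, where $N'$ is a product of symmetric spaces. Since the set of summands is stable under $i\in\C^*$, the kernel of $d\phi$ is the common kernel of the Higgs fields. It is a nonzero complex subspace at every point. Let $e$ be the maximal rank of the real analytic map $\phi$. By the Sard--Federer theorem, the locus where the rank is smaller has an image of $e$-dimensional Hausdorff measure zero. So we can choose $x\in Z$ such that $Z\to S$ is an immersion at $x$, and $\phi$ has rank $e$ along the whole fiber through $x$.

The component $Z_1$ of this fiber through $x$ is a compact complex submanifold of positive dimension. The group $\tau(\pi_1(Z_1))$ fixes a point of $N'$, so it is trivial. Hence $Z_1\to Y'$ lifts to $\wh Y$. Its image in the Stein space $\wh S$ is then a point, contradicting the choice of $x$.
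\end{proof}

It remains to deal with the unipotent part of the monodromy. The idea of using twisted harmonic one-forms on the fibers of $s$ comes from \cite{EKPR}, and the gauge fixing below is the usual formality argument of \cite[\S3]{Si1}.

\begin{prop}\label{fibers}
Suppose that $\pi_1(Y)$ has a large representation $\rho$ of rank $r$. Then the restriction of $\wt Y\to Y'$ to any fiber $F$ of $s$ is tight.
\end{prop}

\begin{proof}
Every local system $V\in\sR$ is constant on $F$, and hence near $F$. So a class $\xi\in H^1(Y,\End V)$ and a linear form $\lambda$ on the constant system $\End V|_F$ give a class $\lambda(\xi)\in H^1(F,\C)$. Let $P$ be the span of all these classes. It is stable under $\mathrm{Aut}(\C)$, so it is defined over $\Q$. Its elements vanish on the preimage of $F$ in $\wt Y$.

Represent $\xi$ by a harmonic form, so that $D'\xi=D''\xi=0$. Then $\xi^{0,1}-\xi^{1,0}$ is harmonic for $\End((-1)\cdot V)$. Let $F'\to F$ be a resolution, possibly disconnected. The Higgs field of $V$ vanishes on $F'$, so $V$ and $(-1)\cdot V$ have the same flat sections along $F$. It follows that on $F'$ the forms $\lambda(\xi^{1,0})$ and $\lambda(\xi^{0,1})$ are closed, and that their classes come from $P$.

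In particular, a linear combination of the forms $\lambda(\xi)$ which is exact on $F'$ is zero on $F'$. Its local primitives are then locally constant on $F$, so its class in $H^1(F,\C)$ is zero. Thus $P$ embeds in $H^1(F',\C)$ as a rational Hodge substructure. Integration defines a continuous map $\alpha\colon F\to A$ to the corresponding abelian variety, which is holomorphic on $F'$. The graph of $\alpha$ is the image of $F'$ in $F\times A$, so it is a projective variety mapping bijectively to $F$. Moreover, $\alpha$ lifts to a map from the preimage of $F$ in $\wt Y$ to $\wt A$. By Lemma \ref{formal} and Corollary \ref{npc}, it suffices to show that $\alpha$ has finite fibers.

Suppose that $\alpha$ contracts an irreducible curve, with normalization $C$. Then all the harmonic forms $\xi$ above vanish on $C$. Let $V$ be the graded local system of a Jordan--H\"older filtration of $\rho$. Then $\rho$ is given by a connection $D+\sum_{j\geq1}\eta_j$ on the smooth bundle underlying $V$, where $\eta_j$ lowers the grading by $j$ and
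\begin{equation}\label{MC}
D\eta_j+\sum_{a+b=j}\eta_a\wedge\eta_b=0 .
\end{equation}
We can arrange that $D'\eta_j=0$ for all $j$. Indeed, if this holds for smaller indices, then \eqref{MC} gives $D'D''\eta_j=0$. The $D'D''$-lemma gives $D'\eta_j=D'D''\beta$, where $\beta$ lowers the grading by $j$. The gauge transformation $1-\beta$ replaces $\eta_j$ by the $D'$-closed form $\eta_j-D\beta$, and does not change the earlier terms.

Each $\eta_j$ is now the sum of a harmonic form and a form $D'\beta_j$. On $C$, where $V$ is constant, we get $\eta_j=\partial\beta_j$. If $\eta_a|_C=0$ for $a<j$, then \eqref{MC} gives $\bar\partial\partial\beta_j=0$ on $C$, so $\eta_j|_C=0$. By induction, $\rho$ is trivial on $\pi_1(C)$. This contradicts largeness.
\end{proof}

\begin{thm}\label{lineartight}
If a projective manifold $Y$ satisfies {\rm(a)}, then $\wt Y\to Y$ is tight.
\end{thm}

\begin{proof}
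The covering $\wh S\to S$ is tight by Theorem \ref{criterion} and Propositions \ref{H2} and \ref{H1}. So $\wt Y\to Y'$ is tight by Proposition \ref{fibers} and Lemma \ref{formal}(1). Now apply Lemma \ref{formal}(2).
\end{proof}

\section{The integral Bobadilla--Koll\'ar question}\label{sec5}

In this section we deduce the results of the introduction and show that the bounds are sharp.

\begin{proof}[Proof of Theorem \ref{mellin}]
By Corollary \ref{npc} and Theorem \ref{lineartight}, $\wt Y\to Y$ is tight. This gives the first assertion. The second follows by applying the first to all shifts of $\sF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). Fix a field $\K$, and put $\sA=Rf_*\K_X$. This complex is analytically constructible, hence algebraically constructible by Chow's theorem.

For a $\K[\pi_1(Y)]$-module $M$, let $L_M$ be the associated local system. The functor $M\mapsto L_M$ is exact and left adjoint to $\Gamma(\wt Y,-)$. Since $\wt Y$ is contractible, $R\Gamma(\wt Y,L_M)=M$. Apply this to the complex $M=\tau_{\leq k}R\Gamma(\wt Y,\sA)$, whose cohomology groups are the finite-dimensional spaces $H^i(\wt X,\K)$, $i\leq k$. By adjunction we get a distinguished triangle in $D^b_c(Y,\K)$,
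\[
L_M\longrightarrow\sA\longrightarrow\sB\longrightarrow L_M[1],\qquad\text{with }H^i(\wt Y,\sB)=0\text{ for }i\leq k .
\]
The Verdier dual of $\sB$ therefore satisfies $H^j_c(\wt Y,\mathbb D\sB)=0$ for $j\geq-k$. By Theorem \ref{mellin}, $\mathbb D\sB\in\pD^{\leq-k-1}$, that is,
\begin{equation}\label{cone}
\sB\in\pD^{\geq k+1}(Y,\K).
\end{equation}
In particular, $\sH^i(\sB)=0$ for $i\leq k-n$. Taking stalks, we see that $H^i(\wt X,\K)\to H^i(X_y,\K)$ is bijective for $i\leq k-n$ and injective for $i=k-n+1$. So $H_i(\wt X,X_y;\K)=0$ for $i\leq k-n+1$. In this range the groups $H_i(\wt X,X_y;\Z)$ are finitely generated. Since $\K$ was arbitrary, they vanish.

If all $H_i(\wt X,\Z)$ are finitely generated, then by (2) every inclusion $X_y\hookrightarrow\wt X$ is an integral homology equivalence. So the sheaves $R^if_*\Z_X$ become constant on $\wt Y$. This proves the first assertion of (1).

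Finally, let $X$ be a manifold of dimension $d$, and take $k=d$. By \eqref{cone}, ${}^p\sH^i(\sA)={}^p\sH^i(L_M)$ is a shifted local system for $i\leq d$. Since $\mathbb D\sA\cong\sA[2d]$, the same holds for all $i$. Hence the cohomology sheaves of $\sA$ are local systems, and $H_*(\wt X,X_y;\K)=0$. A complex of free abelian groups which is acyclic over every field is acyclic. So $H_*(\wt X,X_y;\Z)=0$, and we conclude as before.
\end{proof}

\begin{remark}\label{towers}
The proof applies to every aspherical projective manifold whose universal covering is tight. Let $Y\to Y_1$ be a smooth morphism of projective manifolds such that $Y_1$ and all the fibers are of this kind. Then $Y$ is aspherical, and the fundamental groups of the fibers inject into $\pi_1(Y)$. So $\wt Y\to Y$ is tight by Lemma \ref{formal}(1). This covers iterated Kodaira fibrations, whether or not their fundamental groups are linear. The same lemma covers every aspherical projective manifold with a finite morphism to a manifold satisfying (a) or (b).
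\end{remark}

\begin{example}\label{sharp}
Let $Y$ be any aspherical projective manifold of dimension $n\geq1$, and let $m\geq1$. For large $e$, embed $Y$ in general position in the linear system of hypersurfaces of degree $e$ in $\mathbb P^{m+1}$. The pull-back of the universal hypersurface is a smooth ample divisor $X\subset Y\times\mathbb P^{m+1}$. By the Lefschetz theorem, $H_i(\wt X,\Z)\cong H_i(\mathbb P^{m+1},\Z)$ for
\[
i\leq k:=n+m-1=\dim X-1 .
\]
On the other hand, $Y$ meets the discriminant transversally at a hypersurface with a single node. The vanishing cycle is a nonzero class in $H_m(X_y,\Z)$ for a nearby smooth fiber, and it dies in $\wt X$. So $H_{k-n+2}(\wt X,X_y;\Z)\neq0$, and $X\to Y$ is not a $\Z$-homology fiber bundle. Hence neither bound in Theorem \ref{main} can be improved.
\end{example}

Conditions (a) and (b) were used only to produce pluriharmonic maps, and we do not know a substitute for these in general. The following statement would answer Question \ref{q} for every aspherical base.

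\begin{conj}\label{conj}
The universal covering of an aspherical projective manifold is tight.
\end{conj}

\end{document}
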